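# Contact type at every regular energy in a restricted three-body problem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie and Yılmaz proved, with computer assistance, that one symmetric restricted three-body problem on $S^2$ is of contact type below its first critical value and slightly above it. We prove that it is of contact type at every regular energy. We also extend their theorem to equal masses at any radius, and to arbitrary masses at distance at most $\pi/2$. In the classical planar problem, the method gives contact type up to the second Lagrange value for every mass ratio. No computer assistance is used.

## 1. Setting and results

Write $q=(x,y,z)$ for points of the unit sphere. Two primaries rotate about the $z$-axis with angular velocity $1$. In the rotating frame they sit at
$$a_1=(-S_1,0,C_1),\qquad a_2=(S_2,0,C_2),$$
where $S_i=\sin\theta_i$, $C_i=\cos\theta_i$ and $0<\theta_1\le\theta_2<\pi/2$. Their distance is $\gamma=\theta_1+\theta_2$. With $\sigma=\sin\gamma$, the balance of forces gives the masses
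$$m_1=\sigma^2S_2C_2,\qquad m_2=\sigma^2S_1C_1.$$
Up to symmetry and units, these are all circular motions of two bodies under the cotangent potential [BGMM].

Let $r_i$ be the distance to $a_i$, and put $u_i=\cos r_i$, $s_i=\sin r_i$ and $R=(-y,x,0)$. The massless body has velocity $v=p-R$ and Hamiltonian
$$H=\tfrac12|v|^2+U,\qquad U=V+\tfrac12(z^2-1),\qquad V=-m_1\cot r_1-m_2\cot r_2 .$$

A *Hill component* at energy $c$ is a component of $\{U\le c\}$, where $U(a_i)=-\infty$. It is *regular* if it contains no critical point of $U$. The *level over it* is the corresponding part of $H^{-1}(c)$, with collisions regularized as in Section 2.

### Previous results

Arsie and Yılmaz [AY] treat $\theta_1=\theta_2=\pi/4$, where $m_1=m_2=\frac12$ and the critical values are $\pm1$. Using validated numerics, they prove contact type for $c<-1$ and for $-1<c<-1+\varepsilon$, and deduce the existence of a periodic orbit. They note that their inequalities persist under small perturbations, and that contact type holds at very negative energies for any radius. They leave open the extension to whole families of circular motions, and how far the energy can be raised. I know of no stronger result on the sphere.

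In the planar problem, Albers, Frauenfelder, van Koert and Paternain [AFKP] proved contact type below and slightly above the first Lagrange value, for all masses. Liu and Salomão [LS] reach the second Lagrange value for sufficiently small mass ratio, as part of their construction of finite energy foliations. Nicholls [N] found obstructions at some higher energies.

### New results

**Theorem 1 (all energies).** *Let $\theta_1=\theta_2=\pi/4$. For every $c\ne\pm1$ the regularized level $H^{-1}(c)$ is of contact type. It is the following manifold, with its tight contact structure:*

- *$\mathbb{RP}^3\sqcup\mathbb{RP}^3$ for $c<-1$;*
- *$\mathbb{RP}^3\#\mathbb{RP}^3$ for $-1<c<1$;*
- *$\mathbb{RP}^3\#\mathbb{RP}^3\#(S^1\times S^2)$ for $c>1$.*

*The same holds for all $(\theta_1,\theta_2)$ near $(\pi/4,\pi/4)$, with $\pm1$ replaced by the two critical values.*

Let $c_i$ be the least energy at which the Hill component of $a_i$ contains a critical point, and put $c_*=\min(c_1,c_2)$.

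**Theorem 2 (families).** *Assume $\gamma\le\pi/2$ or $\theta_1=\theta_2$.*

1. *For $c<c_i$, the level over the Hill component of $a_i$ is of contact type and is the tight $\mathbb{RP}^3$.*
2. *There is $\varepsilon>0$ such that, for $c_*<c<c_*+\varepsilon$, the levels over the Hill components containing a primary are of contact type and tight.*

This covers every circular motion with equal masses. For every mass ratio it also covers the whole acute branch, which is the branch that continues the planar problem [ABG]. It does not cover unequal masses at obtuse distance.

**Theorem 3 (inner components).**

(a) *For any $(\theta_1,\theta_2)$, suppose $U\le c$ on the equator. Then the level over each regular Hill component contained in $\{z>0\}$ is of contact type.*

(b) *In the planar circular restricted three-body problem, the level over each bounded regular Hill component is of contact type. In particular, for every mass ratio, this holds at all energies strictly between the first and second Lagrange values.*

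**Corollary.** *The regularized flow has infinitely many simple periodic orbits at each regular energy above the first critical value in Theorem 1. The same holds on the bounded component between the first two Lagrange values in Theorem 3(b).*

*Proof.* A Reeb flow on a closed connected three-manifold whose contact structure has torsion first Chern class has two or infinitely many simple periodic orbits [CHHL2]. If it has exactly two, the manifold is $S^3$ or a lens space [CHHL1]. Our manifolds are $\mathbb{RP}^3\#\mathbb{RP}^3$ and its sum with the tight $S^1\times S^2$. The Chern class is torsion on both, and neither is $S^3$ or a lens space. ∎

## 2. A criterion for contact type

### Regularization

We use Moser's construction [Mo], as in [AFKP, AY]. Let $\zeta$ be the stereographic coordinate centred at $a_i$, with conjugate momentum $P$. Then
$$H=\tfrac18(1+|\zeta|^2)^2|P|^2-m_i\frac{1-|\zeta|^2}{2|\zeta|}+(\text{a smooth function, affine in }P).$$
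Introduce $(\xi,\eta)\in T^*S^2\subset\mathbb R^3\times\mathbb R^3$ by the symplectic substitution
$$P_j=-\xi_j/(1-\xi_0),\qquad \zeta_j=(1-\xi_0)\eta_j+\xi_j\eta_0\qquad(j=1,2),$$
and add the fibre $\xi_0=1$. Doing this at both primaries gives a symplectic manifold $(\mathcal M,\omega)$. We have
$$|\zeta|=(1-\xi_0)|\eta|,\qquad |\zeta||P|^2=(1+\xi_0)|\eta|,\qquad \zeta\cdot P=-\eta_0 .$$

Hence $\lambda_0=p\,dq=\eta\,d\xi-d\eta_0$ is a smooth primitive of $\omega$ on $\mathcal M$. The function $|\zeta|(H-c)$ is smooth for $\eta\neq0$, is negative for $\eta=0$, and equals $|\eta|/4-m_i/2$ on the added fibre. So the level $\Sigma$ over a Hill component is compact, with one added collision circle for each primary in the component.

Let $X$ be the Hamiltonian field of a positive multiple of $H-c$. We take the factor to be $|\zeta|$ near the primaries and $1$ outside small neighbourhoods of them. On $\Sigma$ this field reparametrizes $X_H$, and collisions occur at isolated times.

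*Contact type* means that $\omega|_\Sigma$ has a primitive $\lambda$ with $\lambda(X)>0$.

### A virial identity

Let $A=x\,dy-y\,dx$. For any vector field $W$, the equation of motion gives
$$\langle\nabla_t v,W\rangle=-dU(W)+dA(W,v).$$
Also $\lambda_0(X_H)=|v|^2+A(v)$. Given a function $f(q)$, put
$$F=f-\langle W,v\rangle,\qquad \beta=A+df-\iota_WdA .$$
Then
$$\Lambda:=(\lambda_0+dF)(X_H)=|v|^2-\langle\nabla_vW,v\rangle+\beta(v)+dU(W).\tag{1}$$
This is a magnetic version of the standard device for mechanical Hamiltonians [HZ].

If $W$ vanishes at $a_i$, then $F$ extends continuously to the collision circle, because $|v|=O(r_i^{-1/2})$.

Let $E$ be the set of equilibria in $\Sigma$. Call a function $F$ on $\Sigma\setminus E$ *admissible* if:

- it is continuous, and smooth away from collisions;
- $\Lambda\ge0$ away from collisions;
- $\Lambda$ does not vanish identically on any orbit segment.

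The next lemma is an averaging argument in the spirit of McDuff's criterion [Mc].

**Lemma 1.** *If $F$ is admissible, there is a smooth $\hat F$ on $\Sigma\setminus E$ with $(\lambda_0+d\hat F)(X)>0$. In particular, if $E=\emptyset$ then $\Sigma$ is of contact type.*

*Proof.* Let $\varphi_t$ be the flow of $X$ and put $a=\lambda_0(X)$. By admissibility, the continuous function
$$b=\int_0^1a\circ\varphi_t\,dt+F\circ\varphi_1-F$$
is positive. Let $\mathcal N\subset\Sigma\setminus E$ be a compact neighbourhood of the collision circles. Then $b$ has a positive minimum on $\mathcal N\cup\varphi_{-1}\mathcal N$. We can therefore smooth $F$ by a uniformly small change inside $\mathcal N$, keeping $b>0$. For the smoothed $F$, set
$$\hat F=\int_0^1\big(F+(1-t)a\big)\circ\varphi_t\,dt .$$
Integration by parts gives $a+X\hat F=b>0$. ∎

The following lemma replaces the interpolation near the Lagrange point in [AFKP].

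**Lemma 2.** *Let $K$ be a Hill component at energy $c$ whose critical points are all nondegenerate saddles. Suppose $F$ is admissible and has a limit at each $e\in E$ along each of the two local branches of $\Sigma\setminus\{e\}$. Then, at energies slightly above $c$, the level over the Hill component containing $K$ is of contact type.*

*Proof.* **A local primitive.** In normal coordinates at a saddle,
$$U=c+\tfrac12(k_2q_2^2-k_1q_1^2)+O(|q|^3),\qquad dA=(B+O(|q|))\,dq_1\wedge dq_2,$$
with $k_1,k_2>0$. Take $W=-\epsilon q_1\partial_1+(1-\epsilon)q_2\partial_2$. Then $d\beta=2\epsilon B\,dq_1\wedge dq_2$ at the origin, so we can choose $f$ with $\beta=-2\epsilon Bq_2\,dq_1+O(|q|^2)$. Up to cubic terms, (1) is
$$(1+\epsilon)v_1^2+\epsilon v_2^2-2\epsilon Bq_2v_1+\epsilon k_1q_1^2+(1-\epsilon)k_2q_2^2 .$$
This is positive definite for small $\epsilon>0$. So near each $e\in E$ there is a smooth $F_e$ with $\Lambda_e=(\lambda_0+dF_e)(X)>0$ except at $e$.

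**Gluing.** The function $\hat F$ of Lemma 1 has the same limits along the branches as $F$. Put $\hat\Lambda=(\lambda_0+d\hat F)(X)$. On each branch let $h=\hat F-F_e-\text{const}$, with the constant chosen so that $h\to0$ at $e$.

Let $\chi$ be a cutoff supported near $e$ and equal to $1$ close to $e$. Let $\psi$ be smooth, with $\psi(s)=s$ near $0$, $0\le\psi'\le1$ and $\sup|\psi|$ small. Then $F'=\hat F-\chi\psi(h)$ satisfies
$$(\lambda_0+dF')(X)=(1-\chi\psi'(h))\hat\Lambda+\chi\psi'(h)\Lambda_e-\psi(h)X\chi .$$
Both $\hat\Lambda$ and $\Lambda_e$ are bounded below by a positive constant on $\Sigma\cap\operatorname{supp}d\chi$. So this expression is positive once $\sup|\psi|$ is small enough. Make this change at every $e$. Then $F'-F_e$ is locally constant near $e$.

Choose a smooth $F_E$ on $\mathcal M$ that equals $F_e$ near each $e$. The closed form $d(F'-F_E)$ on $\Sigma\setminus E$ vanishes near $E$. Using a tubular neighbourhood, extend it to a closed form $\tau$ near $\Sigma$ that vanishes near $E$. By compactness, $\lambda_0+dF_E+\tau$ is positive on the flow of all nearby regular levels. ∎

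### Identifying the contact manifolds

A level of contact type is strongly filled by the closure in $\mathcal M$ of the corresponding part of $\{H\le c\}$. It is therefore tight, by the Eliashberg–Gromov theorem [E].

For very negative $c$, a rescaling makes the level near a primary a small perturbation of Moser's Kepler level $\mathbb{RP}^3$. By Morse theory the diffeomorphism type changes only at critical points, and passing a nondegenerate saddle attaches a one-handle to the filling.

Tight structures are unique on $\mathbb{RP}^3$ and on $S^1\times S^2$ [E], and a tight manifold is the contact connected sum of its prime summands [DG]. It thus remains to prove the contact type assertions.

## 3. Proof of Theorem 1

Here $u_1=(z-x)/\sqrt2$ and $u_2=(z+x)/\sqrt2$. Put
$$t=y^2,\qquad \varrho^2=x^2+y^2,\qquad w=z(2+x^2-z^2),\qquad k=2z-w=z(z^2-x^2).$$
Then $s_1^2+s_2^2=1+t$ and $s_1^2-s_2^2=2xz$. Moreover
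$$|k|\le1,\qquad |w|\le|z|(3-2z^2)\le\sqrt2 .$$

We use (1) with $f=xy/4$ and $W=Y/4$, where
$$Y=-\sqrt2\,(s_2^2\nabla u_1+s_1^2\nabla u_2)=wq-(2xz,\,0,\,1+y^2).$$
This field vanishes at $\pm a_1,\pm a_2$. Its first two components are $-kx$ and $wy$, so $Y(z^2/2)=kx^2-wy^2$. Using $q\cdot v=0$, we find
$$\langle\nabla_vY,v\rangle=w|v|^2-2z\dot x^2+2z\dot z^2,\qquad 4\beta=x(5+2k)\,dy-y(3-2w)\,dx .$$
Therefore
$$\begin{aligned}4\Lambda={}&(4+k)\dot x^2+(4-w)\dot y^2+(4-w-2z)\dot z^2\\&+x(5+2k)\dot y-y(3-2w)\dot x+kx^2-wy^2+dV(Y).\end{aligned}$$
The three coefficients in the first line are positive. Completing squares gives
$$4\Lambda\ge dV(Y)-x^2\mathcal X-y^2\mathcal Y,\tag{2}$$
where
$$\mathcal X=\frac{(5+2k)^2}{4(4-w)}-k,\qquad \mathcal Y=\frac{(3-2w)^2}{4(4+k)}+w .$$

**The term $\mathcal X$.** Since $5+2k=2(4-w)+4z-3$,
$$\mathcal X=1+2z+\frac{(4z-3)^2}{4(4-w)} .$$
For $z\ge0$ the denominator is at least $10$, so $\mathcal X\le1.9-0.4z+1.6z^2$. For $z\le0$ it is at least $16$, so $\mathcal X\le\frac{25}{16}+\frac z2+z^2$. In both cases
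$$\mathcal X\le1.9+1.2z^2 .$$

**The term $\mathcal Y$.** Since $4+k\ge3$, we have $\mathcal Y\le\frac34+\frac13w^2$. The function $s(3-2s)^2$ is concave on $[0,1]$, and its tangent at $s=\frac13$ gives $w^2\le\frac{28}{27}+\frac73z^2$. Hence
$$\mathcal Y\le1.1+0.8z^2=1.9-0.8\varrho^2 .$$

**The potential term.** We have $\nabla V=-\frac12\sum s_i^{-3}\nabla u_i$, $|\nabla u_i|=s_i$ and $\langle\nabla u_1,\nabla u_2\rangle=-u_1u_2$. Thus
$$\begin{aligned}dV(Y)&=\frac1{\sqrt2}\Big(\frac1{s_1}+\frac1{s_2}\Big)\big(s_1^2-s_1s_2+s_2^2-u_1u_2\big)\\&=\frac1{\sqrt2}\Big(\frac1{s_1}+\frac1{s_2}\Big)\Big(\varrho^2+\frac{2x^2z^2}{(s_1+s_2)^2}\Big).\end{aligned}\tag{3}$$
Since $(s_1+s_2)^2\le2(1+t)$,
$$dV(Y)\ge\frac2{\sqrt{1+t}}\Big(\varrho^2+\frac{x^2z^2}{1+t}\Big).$$
By the AM–GM inequality, $2(1+t)^{-1/2}+0.6(1+t)\ge3\sqrt[3]{0.6}>2.52$. So $2(1+t)^{-1/2}>1.92-0.6t$.

Inserting these bounds in (2) gives
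$$4\Lambda\ge0.02\varrho^2+0.2\,t\varrho^2+x^2z^2\,\frac{0.72-1.8t}{1+t}.$$
If $t\le0.4$, the last two terms are nonnegative. If $t>0.4$, then $x^2z^2\le(1-t)^2/4<0.1$, and their sum is at least $0.2t^2-0.18t+0.072$. This quadratic is positive, since its discriminant is negative. Hence
$$\Lambda\ge\frac{x^2+y^2}{200}\qquad\text{on the whole phase space.}\tag{4}$$

Over the poles, $\Lambda$ is a positive definite form in $v$. So $\Lambda>0$ except at the two rest points over the poles, and Lemma 1 applies to every regular level. The poles have energies $-1$ and $1$, and the Hessians of $U$ there are $\operatorname{diag}(-5,1)$ and $\operatorname{diag}(3,-3)$. The first saddle joins the two Hill components, so the topology is as stated.

**Nearby parameters.** The two saddles persist. Choose diffeomorphisms of $S^2$, tending smoothly to the identity as the parameters tend to $(\pi/4,\pi/4)$, with two properties. They send the poles to the new saddles. Near each of $\pm a_1,\pm a_2$ they are rotations taking that point to its new position.

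Pull back the perturbed metric, one-form and potential $U'$, and apply (1) with the same $W$. By (3) and (4), $dU(W)\ge\varrho^2/200$ everywhere, and $dU(W)$ is comparable to $1/s_i$ near $\pm a_i$. Since $W$ and $dU'$ vanish at the poles, it follows that $dU'(W)=(1+o(1))\,dU(W)$ uniformly.

After a small change of $f$, the new form $\beta'$ vanishes at the poles. Then $|\beta'-\beta|=o(1)\varrho$, while $|\beta|=O(\varrho)$. The part of (1) that is quadratic in $v$ converges uniformly to a positive definite form. So (4) persists with a smaller constant, and the same proof applies. ∎

## 4. Two further fields, and the proof of Theorem 3

Call the great circle $y=0$ the *axis*. The function $U$ depends only on $(x,z)$, and $U_x,U_z$ denote its partial derivatives in these variables. Off the axis, $(x,z)$ are local coordinates.

**The longitude field.** Let $\vartheta$ be the colatitude, and let $\phi\in(-\pi,\pi)$ be the longitude, defined off $\{y=0,\ x\le0\}$. Take $W=\phi\,\partial_\phi$ and $f=-\phi(1-z^2)$. Then $\beta=0$, $F=-\phi\,\langle p,R\rangle$, and
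$$\Lambda=\dot\vartheta^2-\phi\,y\,U_x .\tag{5}$$

**The transverse field.** Fix an angle $\theta$, and put $a=(-\sin\theta,0,\cos\theta)$ and $n=(\cos\theta,0,\sin\theta)$. On the hemisphere $u:=q\cdot a>0$, use coordinates $\chi,\psi\in(-\pi/2,\pi/2)$ given by
$$q\cdot n=\sin\chi,\qquad u=\cos\chi\cos\psi,\qquad y=\cos\chi\sin\psi .$$
Let $G=-\partial U/\partial u$ at fixed $\chi$. Take $W=\tan\psi\,\partial_\psi$, which vanishes on the axis. Since $\partial_\psi$ is a Killing field,
$$\langle\nabla_vW,v\rangle=\sec^2\psi\,(|v|^2-\dot\chi^2),\qquad dU(W)=uG\tan^2\psi .$$

We have $dA=2z\cos\chi\,d\chi\wedge d\psi$ and $z=u\cos\theta+\sin\theta\sin\chi$. Choose $f$ so that $A+df=-2\cos\chi\,\big(\int_0^\psi z\,d\psi\big)\,d\chi$. Then
$$\beta=2\sin\theta\sin\chi\cos\chi\,(\tan\psi-\psi)\,d\chi .$$
With $\delta=u\sin\theta\sin\chi\,(1-\psi\cot\psi)$, formula (1) becomes
$$\Lambda=(\dot\chi\sec\psi+\delta\tan\psi)^2+(uG-|v|^2-\delta^2)\tan^2\psi .$$
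The resulting $F$ is admissible provided that
$$uG>|v|^2+\delta^2\quad\text{off the axis.}\tag{6}$$
Indeed, an orbit segment with $\Lambda=0$ then has $\psi=0$ and $\dot\chi=0$, so it is an equilibrium.

**Proof of Theorem 3(a).** Take $\theta=0$. Then $u=z$, $\delta=0$, and
$$G=\sum m_iC_i(1-u_i^2)^{-3/2}-z$$
is strictly convex in $z$ at fixed $x$.

Let $q$ be a point of the component off the axis, at height $z$. Follow the circle $x=\text{const}$ from $q$ down to the equator. At both ends $U\le c$. Since the component misses the equator, $U$ has an interior maximum greater than $c$, at some height $z_0\in(0,z)$. There $G=0$, so convexity gives
$$|v|^2=2(c-U(q))<2\int_{z_0}^zG\le(z-z_0)\,G(q).$$
Hence $G(q)>0$ and $|v|^2<zG(q)$. This is (6), and Lemma 1 applies. ∎

**Proof of Theorem 3(b).** Section 2 applies equally in the plane, with the primaries on the $x$-axis and $U=-\sum m_i/r_i-\frac12(x^2+y^2)$. Put $Q=\sum m_ir_i^{-3}-1$, so that $\partial_yU=yQ$. For $W=y\,\partial_y$ and $f=-xy$ we get $\beta=0$ and
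$$\Lambda=\dot x^2+y^2Q .$$
The function $Q$ decreases in $|y|$. If $Q\le0$ at a point of a Hill component, then $U$ decreases along the vertical ray leading away from the $x$-axis, so the component is unbounded. Thus $Q>0$ on every bounded component. So $F$ is admissible, and Lemma 1 applies. ∎

## 5. Proof of Theorem 2

### 5.1. Preliminaries

Put
$$\alpha_1=\frac{S_2}\sigma,\qquad \alpha_2=\frac{S_1}\sigma,\qquad B_1=\frac{C_2\sigma^3}{s_1^3},\qquad B_2=\frac{C_1\sigma^3}{s_2^3},\qquad \mu=\max(\sin^3r\cos r)=\frac{3\sqrt3}{16}.$$
Then $z=\alpha_1u_1+\alpha_2u_2$. Regarding $U$ also as a function of $(u_1,u_2)$, we have
$$\frac{\partial U}{\partial u_i}=\alpha_i(z-B_i),\qquad U_x=\frac{S_1S_2}{\sigma}(B_1-B_2),\qquad U_z=\sum\alpha_iC_i(z-B_i).\tag{7}$$

As in [AFKP], we compare values of $U$ on circles about a primary. Let $\{i,j\}=\{1,2\}$ and $0<t<\min(\gamma,\pi-\gamma)$. Let $q_\pm$ have the same distance $r_i\ge t$, and $r_j=\gamma\pm t$. Since $C_i=\alpha_i+\alpha_j\cos\gamma$,
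$$\begin{aligned}U(q_+)-U(q_-)&=2S_i\sin t\Big(\frac{C_i\sigma^2\cos t}{\sigma^2-\sin^2t}-\alpha_j\cos\gamma\cos t-\alpha_iu_i\Big)\\&\ge\frac{2S_iC_i\sin^3t\cos t}{\cos^2t-\cos^2\gamma}.\end{aligned}\tag{8}$$
Equality holds on the axis, where $r_i=t$. The last expression is positive and has positive derivative in $t$.

When $\gamma\le\pi/2$, we have $\theta_1\le\pi/4$, $m_1\ge m_2$ and $\frac12\le\alpha_1\le C_1$. In that case we also have
$$B_2>z\quad\text{wherever } r_1\ge\theta_1\text{ and }r_2\le\gamma.\tag{9}$$
To see this, put $\tau=(u_2-\cos\gamma)/\sigma\ge0$. Then $s_2^2\le\sigma^2(1-\tau^2)$ and $z=C_1-\alpha_1(1-u_1)+S_1\tau$. Hence
$$B_2-z\ge\tfrac32C_1\tau^2-S_1\tau+\tfrac12(1-C_1)\ge(1-C_1)\Big(\frac12-\frac{1+C_1}{6C_1}\Big)>0 .$$

**Lemma 3.** *Under the hypothesis of Theorem 2, $U$ has exactly one critical point $L$ on the short arc from $a_1$ to $a_2$. It is a nondegenerate maximum along the arc, and $x(L)\ge0$. If $\gamma\le\pi/2$, then $L$ is a nondegenerate saddle, $U_x(L)\le0$, and $\rho:=r_1(L)$ satisfies $\theta_1\le\rho<\pi/3$.*

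*Proof.* Parametrize the arc by $r=r_1$ and put $\nu=r-\theta_1$, so that $z=\cos\nu$. Along it,
$$U'=\frac{m_1}{s_1^2}-\frac{m_2}{s_2^2}-\sin\nu\cos\nu=\alpha_1s_1(B_1-z)-\alpha_2s_2(B_2-z),\tag{10}$$
$$-U''=\cos2\nu+\frac{2m_1u_1}{s_1^3}+\frac{2m_2u_2}{s_2^3}.$$
If $\theta_1=\theta_2$, then $U'$ has the sign of $-\nu$, and $U''<0$ at $\nu=0$. So $L$ is the north pole.

Now let $\gamma\le\pi/2$. For $\nu<0$ we have $s_1<s_2$, so $U'>0$. At a critical point, therefore, $\nu\ge0$, and (9) and (10) give $B_1,B_2>z$.

The function $\Theta(r)=\sin^3r\cos(r-\theta_1)$ is strictly log-concave, and $B_1>z$ says that $\Theta(r)<\Theta(\gamma)$. Hence $\Theta'(r)>0$, that is, $\tan\nu<3\cot r$. Using $m_1/s_1^2>\sin\nu\cos\nu$, we get
$$-U''>\cos^2\nu\,(1-\tan^2\nu+2\tan\nu\cot r)\ge\cos^2\nu\,(1-\tan\nu\cot r)>0 .$$
Every critical point is thus a nondegenerate maximum along the arc, so there is exactly one.

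By (7), the second derivative across the axis at $L$ is $\sum\alpha_iu_i(B_i-z)>0$, and $U_z(L)<0$. Since $zU_x=xU_z$ at $L$, we get $U_x(L)\le0$.

It remains to prove $\rho<\pi/3$ when $\gamma>\pi/3$. On the arc, $s_2\le\sigma\cos r$, so
$$m_2/s_2^2\ge S_1C_1/\cos^2r .\tag{11}$$
Also $m_1\le\sigma^3C_1(C_1\cos\gamma+S_1\sigma)\le\mu C_1^2+S_1C_1$. Then (10) gives
$$U'(\pi/3)\le\tfrac{\sqrt3}4S_1^2-\tfrac{19}6S_1C_1<0 .\qquad∎$$

Let $D_i$ be the component of $\{U<c_i\}$ containing $a_i$. It contains no critical point, so each downward gradient trajectory in it ends at a primary. By connectedness, they all end at $a_i$. Clearly $c_i\le U(L)$. We need three facts.

**(F1)** *The set $D_i$ meets the axis in an arc about $a_i$, lying between $L$ and the antipode of the other primary. The endpoint away from $L$ is not critical. For $i=2$ we have $x>0$ on this arc, and $\phi$ is smooth near every noncritical point of $\overline D_2$.*

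The first statement holds because the axis is invariant under the gradient flow. By (8) and Lemma 3, on the far side of $a_i$ the function $U$ has positive outward derivative until it exceeds $U(L)$. This gives the second statement. Finally, a noncritical axis point of $\overline D_2$ flows immediately into $D_2$, so it lies in the closure of the arc and has $x>0$.

**(F2)** *A critical point $e\in\overline D_2$ with $x>0$ and $U_x<0$ equals $L$.*

Since $U_x\neq0$, the point $e$ lies on the axis. Near $e$, moving along a parallel towards the axis lowers $U$. So $e$ is an endpoint of the arc in (F1).

**(F3)** *Suppose $U$ is invariant under reflection in a great circle $\Gamma$. Let $e\in\overline D_2\cap\Gamma$ be critical, with negative second derivative across $\Gamma$. If $D_2$ misses $\Gamma$ near $e$, then $e$ is a local minimum of $U|_\Gamma$.*

Choose a small box about $e$ in which $U$ decreases away from $\Gamma$, with $U<c_2$ on the two sides parallel to $\Gamma$. If $U<c_2$ at a point of $\Gamma$ in the box, then the part of $\{U<c_2\}$ in the box is connected. It would then lie in $D_2$, a contradiction.

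We will prove the following claims.

- **(I)** $U_x<0$ on $D_2\setminus\{a_2\}$.
- **(II)** If $\theta_1<\theta_2$, the transverse field with $\theta=\theta_1$ is defined on $\overline D_1$ and satisfies (6) there, at all energies $c\le c_1$.
- **(III)** Every critical point in $\overline D_1\cup\overline D_2$ is a nondegenerate saddle. Either it is $L$, or a reflection symmetry of $U$ exchanges its two descending sectors.

**These claims imply Theorem 2.** Over $\overline D_2$ use the longitude field. Since $\phi y\ge0$, (I) and (5) give $\Lambda\ge0$. If $\Lambda=0$, then $\dot\vartheta=0$, and either $\phi=0$ or $q\in\partial D_2$, where $v=0$. An orbit segment with $\Lambda=0$ thus has $\dot\vartheta=\phi\dot\phi=0$ and is an equilibrium. So $F$ is admissible at all energies $c\le c_2$.

Moreover, $F=-\phi\langle p,R\rangle$ has a limit along each branch at a saddle. Away from the poles $\phi$ has a limit on each branch, and at a pole $\langle p,R\rangle\to0$.

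Over $\overline D_1$ use (II), or symmetry if $\theta_1=\theta_2$. Lemma 1 now gives part 1.

By (III), the union of the sets $\overline D_i$ with $c_i=c_*$ contains both sectors at each of its critical points. It is therefore a union of Hill components at energy $c_*$. Two such sets $\overline D_i$ can meet only at critical points, so Lemma 2 applies. A primary with $c_i>c_*$ is covered by part 1. This gives part 2.

### 5.2. The case $\theta_1=\theta_2$

Drop the indices on $S,C,m$. The circle $x=0$ is invariant under the gradient flow, so $D_2$ misses it. Since $U$ is constant on the equator, which meets that circle, $D_2$ also misses the equator. Hence $D_2\subset\{x>0,\ z>0\}$. There $s_1^2-s_2^2=4SCxz>0$, which proves (I).

Let $e\in\overline D_2$ be critical. It is not on the equator, where $U_z<0$. By (F2), and since $L$ is the north pole, $e$ lies on $x=0$. The second derivative across this circle is negative. For $0<z<1$ this follows from $U_{xx}<0$, and at the pole it follows from Lemma 3. By (F3), $e$ is a local minimum along the circle.

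On the circle,
$$U_z=z-2mC(1-C^2z^2)^{-3/2},\qquad U_{zzz}<0 .$$
So a local minimum with $z<1$ is nondegenerate.

At the pole, $U_z=1-8C^4$, and the critical point is nondegenerate unless $8C^4=1$. In that case $U_{zz}=1-3C^2/S^2<0$ there, so the pole is not a local minimum along the circle. This proves (III).

From now on, $\theta_1<\theta_2$ and $\gamma\le\pi/2$.

### 5.3. The component $D_1$

On the circle $r_1=\rho$, (7) and (9) show that $U$ increases with $r_2$ while $r_2\le\gamma$. Together with (8), this gives $U\ge U(L)$ on the whole circle. Hence $\overline D_1$ lies in the disc $\Delta=\{r_1\le\rho\}$.

For the transverse field with $\theta=\theta_1$, we have $u=u_1$ and
$$G=\frac{m_1}{s_1^3}+\frac{m_2\cos\gamma}{s_2^3}-C_1z,\qquad \frac{\partial G}{\partial u}=\frac{3m_1u_1}{s_1^5}+\frac{3m_2u_2\cos^2\gamma}{s_2^5}-C_1^2 .$$

**A lower bound on $\partial\Delta$.** Put $z_L=\cos(\rho-\theta_1)$, the maximum of $z$ on $\partial\Delta$. By (10) and (11),
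$$\sin\rho\,\Big(\frac{m_1}{\sin^3\rho}-C_1z_L\Big)\ge S_1\Big(\frac{C_1}{\cos^2\rho}-C_1\cos^2\rho-S_1\sin\rho\cos\rho\Big)\ge S_1C_1\sin^2\rho .$$
The last step uses $\cos^{-2}\rho-\cos^2\rho\ge2\sin^2\rho$ and $\rho\ge\theta_1$. Consequently
$$G\ge S_1C_1\sin\rho\ \text{ on }\partial\Delta,\qquad \frac{m_1}{\sin^3\rho}\ge C_1^2\cos\rho+2S_1C_1\sin\rho .\tag{12}$$

**Monotonicity.** By (12) and $\rho<\pi/3$, the first term of $\partial G/\partial u$ is at least $C_1^2+2\sqrt3\,S_1C_1$ on $\Delta$.

The second term can be negative only when $\pi/2<r_2\le\gamma+\pi/3$. In that range,
$$s_2^2\ge\sin^2(\gamma+\pi/3)\ge\sqrt3\,\sigma\cos\gamma,\qquad |u_2|/s_2\le\sqrt3 .$$
So the second term is at least $-\sqrt3\,S_1C_1$. Hence $\partial G/\partial u>0$ on $\Delta$.

**Conclusion.** From a point of $\Delta$ off the axis, follow $\chi=\text{const}$, with $u$ decreasing, until $\partial\Delta$. Monotonicity gives $G\ge S_1C_1\sin\rho$ at the starting point. For $c\le U(L)$ it also gives
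$$|v|^2\le2(U(L)-U)\le2(u-\cos\rho)G<(2u-1)G .$$
Thus $uG-|v|^2>(1-u)S_1C_1\sin\rho$.

On the other hand, $0\le1-\psi\cot\psi\le1-\cos\psi\le1-u$. Therefore
$$\delta^2\le(1-u)^2S_1^2\sin^2\rho\le(1-u)S_1C_1\sin\rho .$$
This proves (II).

Since $G>0$, the disc $\Delta$ has no critical point off the axis. By (8) and Lemma 3, its only critical point on the axis is $L$. This proves (III) for $\overline D_1$.

### 5.4. The component $D_2$ when $\gamma\le\pi/3$

Now $\Theta$ is increasing on $(0,\gamma]$. Since $z\le\cos(r_1-\theta_1)$ everywhere, we have $B_1>z$ wherever $r_1<\gamma$. By (7) and (8), $U\ge U(L)$ on the circle $r_2=\gamma-\rho$. So $\overline D_2$ lies in the closed disc about $a_2$ bounded by that circle.

On this disc, $s_1\ge s_1(L)$ and $s_2\le s_2(L)$, and both are equalities only at $L$. Since $U_x(L)\le0$, (7) gives $U_x<0$ on the disc except possibly at $L$. This proves (I). As in 5.3, $L$ is the only critical point in the disc, which proves (III).

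### 5.5. The component $D_2$ when $\pi/3<\gamma\le\pi/2$

Put $k=C_2/C_1$, $\kappa=k^{2/3}$ and $j=S_1/S_2$. Then $\cos\gamma<k<1$ and $j\le k$. The set $\{B_1\ge B_2\}=\{s_1^3\le ks_2^3\}$ is the union of the two closed sets
$$\Omega^\pm=\Big\{\pm u_1\ge\sqrt{1-\kappa+\kappa u_2^2}\Big\}\subset\{\pm u_1\ge|u_2|\}.$$

**Step 1: $U_z<0$ wherever $B_1=B_2$.** At such a point $s_1^3=ks_2^3\le k$. We first show that
$$|u_1|s_2^3+\tfrac12k\le1-\tfrac14\cos\gamma .\tag{13}$$
Note that $|u_1|s_2^3=|u_1|s_1^3/k$.

If $k\ge2\mu$, the left side of (13) is at most $\mu/k+k/2\le\mu+\frac12<\frac78$, which suffices.

If $k\le2\mu$, then $s_1\le k^{1/3}\le\sqrt3/2$. Since $s^3\sqrt{1-s^2}$ increases on $[0,\sqrt3/2]$,
$$|u_1|s_1^3/k\le\sqrt{1-k^{2/3}}\le1-\tfrac34k .$$
The last inequality is equivalent to $k^{-1/3}+\frac9{16}k\ge\frac32$. By AM–GM, this sum is at least $4\cdot48^{-1/4}>\frac32$. So the left side of (13) is at most $1-k/4$, and (13) follows.

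Now $\alpha_1\le C_1$, $\alpha_2=C_1(k-\cos\gamma)/\sigma^2$ and $\mu/\sigma^2<\frac12$. Therefore
$$\frac{zs_2^3}{C_1}<|u_1|s_2^3+\tfrac12(k-\cos\gamma)\le1-\tfrac34\cos\gamma\le1-\tfrac32\cos^2\gamma\le\sigma^3 .$$
So $z<B_2=B_1$, and (7) gives $U_z<0$.

**Step 2: $D_2$ misses $\Omega^+$.** Otherwise $U$ attains a minimum on $D_2\cap\Omega^+$, at a point $q$.

By (F1), $q$ is not on the axis. Indeed, $B_1<B_2$ between $L$ and $a_2$, and $u_1<u_2$ between $a_2$ and $-a_1$.

If $B_1>B_2$ at $q$, then decreasing $x$ slightly lowers $U$ within $\Omega^+$. If $B_1=B_2$ at $q$, then increasing $z$ lowers $U$ by Step 1, and stays in $\Omega^+$ because $C_1>\sqrt\kappa\,C_2$. Both cases contradict minimality.

**Step 3: $D_2$ misses $\Omega^-$.** Put $h=\sin\frac{\theta_2-\theta_1}2$ and $c_0=\frac12(h^2-1)$. We first show that $U\ge c_0$ on $\Omega^-$.

There $V\ge0$, since $m_1\ge m_2$ and $u_1\le-|u_2|$. By Cauchy–Schwarz,
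$$-\sigma z\ge S_2\sqrt{1-\kappa+\kappa u_2^2}-S_1|u_2|\ge\sqrt{(1-\kappa)(S_2^2-S_1^2/\kappa)} .$$
By AM–GM, $1-\kappa\ge\frac23(1-k)$ and
$$S_2^2-S_1^2/\kappa\ge S_2^2(1-j^{4/3})\ge(S_2-S_1)(S_2+\tfrac13S_1).$$
Also $(C_1-C_2)(S_2-S_1)=2\sigma h^2$, and
$$S_2+\tfrac13S_1=C_1\sigma-S_1(\cos\gamma-\tfrac13)\ge C_1(\sigma-\tfrac16)\ge\tfrac34C_1\sigma .$$
Multiplying these bounds gives $z^2\ge h^2$. Hence $U\ge c_0$ on $\Omega^-$.

The lune $\mathcal L=\{z>0,\ u_1+u_2>0\}$ contains $a_2$ and misses $\Omega^-$. Write $g(u)=u/\sqrt{1-u^2}$. The boundary of $\mathcal L$ consists of two half circles.

- On the first, $z=0$ and $x\ge0$. There $V=m_1g(S_1x)-m_2g(S_2x)\le0$, because $g(S_1x)\le j\,g(S_2x)$ and $m_1j\le m_2$.
- On the second, $u_1=-u_2\ge0$ and $0\le z\le h$. There $V=-(m_1-m_2)g(u_1)\le0$.

Thus $U\le c_0$ on $\partial\mathcal L$. If $D_2$ met $\Omega^-$, then $c_2>c_0$ and $D_2$ would meet $\partial\mathcal L$, so it would contain $\partial\mathcal L$. But $\partial\mathcal L$ contains an axis point with $x<0$, contrary to (F1).

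Steps 2 and 3 prove (I).

**Step 4: the critical points.** Let $e\in\overline D_2$ be critical. By (I), $U_x(e)\le0$. The point $e$ is not a pole, because at the poles $s_1^3/s_2^3=j^3<k$, so $U_x>0$. By Step 1 it follows that $U_x(e)\ne0$. Hence $U_x(e)<0$ and $e$ lies on the axis. If $x(e)>0$, then $e=L$ by (F2).

Suppose $x(e)<0$. We claim that $z(e)\ge0$. Since $V$ strictly decreases in $z$ at fixed $x$, any point of $D_2$ with $z<0$ is joined inside $D_2$ to its mirror image in the equator. If $z(e)<0$, the mirror image of $e$ would lie in $\overline D_2$ and have $U<c_2$. It would then be an axis point of $D_2$ with $x<0$, contrary to (F1).

By Lemma 3, $e$ therefore lies on the arc from $a_1$ down to the equator. At $e$ we have $\partial_\phi^2U=-xU_x<0$. So by (F3), $e$ is a local minimum along the axis. On this arc,
$$\frac{dU}{d\vartheta}=\frac{m_1}{\sin^2(\vartheta-\theta_1)}+\frac{m_2}{\sin^2(\vartheta+\theta_2)}-\frac12\sin2\vartheta ,$$
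so $d^3U/d\vartheta^3>0$. The local minimum is therefore nondegenerate, and $e$ is a nondegenerate saddle whose descending sectors are exchanged by $y\mapsto-y$.

This proves (III) and completes the proof of Theorem 2. ∎
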